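\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\g{{\mathfrak{g}}}
\def\h{{\mathfrak{h}}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fm{{\mathfrak{m}}}
\def\fs{{\mathfrak{s}}}
\def\fu{{\mathfrak{u}}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\grad}{grad}
\newcommand{\Shi}{\mathrm{Shi}}
\newcommand{\Cat}{\mathrm{Cat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Explicit bases for the extended Shi and Catalan arrangements of all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
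\maketitle

\begin{abstract}
The extended Shi and Catalan arrangements consist of integral translates of the reflecting hyperplanes of a Weyl group. Yoshinaga proved in 2004 that their cones are free, but bases for the modules of logarithmic derivations have been found only in special cases. Our main theorem gives a basis by a single product formula, valid for every root system and every value of the parameter. It extends to all ideal-Shi arrangements, and at infinity it specializes to Terao's basis for the Coxeter multiarrangement. It also gives a sharp bound on the characteristics in which the Shi arrangement stays free with the same exponents. The proof adds all hyperplanes of one height at a time, as in the multiple addition theorem of Abe, Barakat, Cuntz, Hoge and Terao, and identifies the matrix governing each step with the adjoint action of Kostant's cyclic element. No case-by-case analysis is needed.
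\end{abstract}

\section{Introduction}

Let $\g=\h\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$ be a complex simple Lie algebra, with simple roots $\alpha_1,\dots,\alpha_\ell$, positive roots $\Phi^+$, highest root $\tilde\alpha$, Weyl group $W$ and Coxeter number $h$. Put $V:=\h\oplus\C$, let $z$ be the last coordinate, and let $S$ be the ring of polynomial functions on $V$. We write $H_\gamma$ for the kernel of a nonzero linear form $\gamma$ on $V$. For an integer $k\ge0$, the (coned) \textbf{extended Shi arrangement} and \textbf{extended Catalan arrangement} are
\begin{align*}
\Shi^k&:=\{H_z\}\cup\{H_{\alpha-nz}\mid \alpha\in\Phi^+,\ -k<n\le k\},\\
\Cat^k&:=\{H_z\}\cup\{H_{\alpha-nz}\mid \alpha\in\Phi^+,\ -k\le n\le k\},
\end{align*}
where $n$ runs over integers. We seek bases for their modules $D(\Shi^k)$ and $D(\Cat^k)$ of logarithmic derivations, whose definition is recalled in \S2. The Euler derivation is denoted by $\theta_E$, and $S\otimes\h$ is identified with the module of derivations of $S$ that annihilate $z$.

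The height $\Ht(\alpha)$ of a root, positive or negative, is the sum of its coordinates in the simple roots. Let $\g(m)$ be the sum of the root spaces of height $m$, with $\g(0):=\h$, and put
$$
L_j:=\bigoplus_{m\equiv j \bmod h}\g(m).
$$
Thus $L_j=\h$ when $h$ divides $j$. Choose nonzero vectors $e_i\in\g_{\alpha_i}$ and $e_0\in\g_{-\tilde\alpha}$, and set
$$
e:=e_1+\dots+e_\ell,\qquad \Lambda:=e+e_0 .
$$
The \textbf{cyclic element} $\Lambda$ is semisimple, so $\g=\ker(\ad\Lambda)\oplus[\Lambda,\g]$. Let $\pi$ be the projection onto the first summand. Let $F$ be zero on the first summand and the inverse of $\ad\Lambda$ on the second. These are constant matrices which do not depend on $k$. For $j\ge1$, let $M_j$ be the diagonal operator on $S\otimes L_j$ which multiplies
$$
\g_\alpha\ \text{ by }\ \alpha+\frac{j-\Ht(\alpha)}{h}\,z,
\qquad\quad
\h\ \text{ by }\ \frac{j}{h}\,z .
$$
Define operators with entries in $S[z^{-1}]$ by
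\begin{equation}\label{formula}
R_j:=F\Bigl(M_j-\frac{h}{jz}\,M_j\,\pi\,M_j\Bigr),
\qquad
\Theta_k:=R_1R_2\cdots R_{kh}.
\end{equation}
Since $R_j$ goes from $L_j$ to $L_{j-1}$, the product $\Theta_k$ goes from $\h$ to $\h$. We agree that $\Theta_0$ is the identity. We can now state the main result.

\begin{theorem}\label{main}
The entries of $\Theta_k$ are homogeneous polynomials of degree $kh$. For any basis $v_1,\dots,v_\ell$ of $\h$, the derivations
$$
\theta_E,\ \Theta_k(v_1),\ \dots,\ \Theta_k(v_\ell)
$$
form a basis for $D(\Shi^k)$.
\end{theorem}

The freeness of $\Shi^k$ and $\Cat^k$ was conjectured by Edelman and Reiner \cite{ER} and proved by Yoshinaga \cite{Y}. His proof combines Terao's theorem on Coxeter multiarrangements \cite{T} with a splitting criterion for sheaves, and it produces no derivations. The problem of finding explicit bases has remained open since then; see \cite{AT1,AS,SY}. For $\Shi^1$, bases were constructed by Suyama and Terao \cite{ST} in type $A$, by Suyama \cite{Su} in types $B$ and $C$, and by Gao, Pei and Terao \cite{GPT} in type $D$. For arbitrary $k$, Abe and Suyama \cite{AS} treated type $A_2$, and Suyama and Yoshinaga \cite{SY} treated type $A_\ell$ by discrete integrals. A basis for $\Cat^k$ in type $B_2$ was proposed in \cite{FWY} and confirmed by Kawanoue, and the recent paper \cite{LS} deals with further arrangements of type $A$. Each of these constructions is tied to one type. We know of no earlier formula in the types $F_4$, $E_6$, $E_7$ and $E_8$, even for $k=1$.

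The Catalan arrangement belongs to a larger family. Let $I\subseteq\Phi^+$ be an \textbf{ideal}, that is, a lower set of the root poset. The \textbf{ideal-Shi arrangements} are
$$
\Shi^k_{+I}:=\Shi^k\cup\{H_{\alpha+kz}\mid\alpha\in I\},\qquad
\Shi^k_{-I}:=\Shi^k\setminus\{H_{\alpha-kz}\mid\alpha\in I\}.
$$
Their freeness and their exponents are due to Abe and Terao \cite{AT2}. Put
$$
\fb_{\pm I}:=\h\oplus\bigoplus_{\alpha\in I}\g_{\pm\alpha},\qquad
\fu_I:=\bigoplus_{\alpha\in\Phi^+\setminus I}\g_\alpha .
$$
The space $\{u\in\fb_{+I}\mid [e,u]\in\fu_I\}$ has dimension $\ell$ (see \S2). Choose a basis $u_1,\dots,u_\ell$ of it with $u_i\in\g(m_i)$. Choose $w_i\in\fb_{-I}\cap\g(-m_i)$ with $\langle w_i,u_j\rangle=\delta_{ij}$ for the Killing form. Let $G:\g(m)\to\g(m-1)$, for $m\ge1$, be any linear right inverse of $\ad e$. Finally, let $K$ multiply each root space $\g_\alpha$ by $\alpha+kz$, and define
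$$
\xi_i:=(GK)^{m_i}u_i,\qquad \eta_i:=(\ad e\circ K^{-1})^{m_i}w_i .
$$

\begin{theorem}\label{ideal}
Let $I\subseteq\Phi^+$ be an ideal.
\begin{itemize}
\item[(1)] For $k\ge0$, the derivations $\theta_E,\Theta_k(\xi_1),\dots,\Theta_k(\xi_\ell)$ form a basis for $D(\Shi^k_{+I})$.
\item[(2)] For $k\ge1$, the derivations $\theta_E,\Theta_k(\eta_1),\dots,\Theta_k(\eta_\ell)$ form a basis for $D(\Shi^k_{-I})$.
\end{itemize}
\end{theorem}

When $k=0$, part (1) concerns the ideal subarrangements of \cite{ABCHT}. Bases for these were given type by type in \cite{EHNT}. The choice $I=\Phi^+$ settles the Catalan case.

\begin{cor}\label{catalan}
Let $u_i\in\g(m_i)$ $(1\le i\le\ell)$ be a basis for the centralizer of $e$. Then $\theta_E$ and the derivations $\Theta_k(GK)^{m_i}u_i$ form a basis for $D(\Cat^k)$. Their averages over $W$ form a $W$-invariant basis.
\end{cor}

The two simple-root bases of Abe and Terao \cite{AT1} are characterized, up to scalars, by the properties in the next corollary. So \eqref{formula} computes both of them.

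\begin{cor}\label{srb}
Let $k\ge1$, and let $\alpha_i^\vee$ and $\varpi_i^\vee$ be the simple coroots and the fundamental coweights. Then $\Theta_k(\varpi_i^\vee)$ is tangent to $H_{\alpha_j+kz}$ for all $j\ne i$, and $\Theta_k(\alpha_i^\vee)$ is divisible by $\alpha_i-kz$.
\end{cor}

Let $P_1,\dots,P_\ell$ be basic invariants of $W$ with $\deg P_\ell=h$, and let $\mathcal D:=\partial/\partial P_\ell$ be K.~Saito's \textbf{primitive derivation}. The following says that $\Theta_k$ is a deformation of the basis found in \cite{T} for the constant multiplicity $2k$.

\begin{cor}\label{primitive}
In orthonormal coordinates $x_1,\dots,x_\ell$ on $\h$, the matrix of $\Theta_k|_{z=0}$ is a nonzero constant multiple of the inverse of $\bigl(\partial(\mathcal D^kx_j)/\partial x_i\bigr)_{i,j}$.
\end{cor}

In the coordinates $\alpha_1,\dots,\alpha_\ell,z$, the equations of $\Shi^k$ have integer coefficients. Hence they define an arrangement over any field.

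\begin{cor}\label{charp}
Let $k\ge1$. Over a field of characteristic $p>kh$, the arrangement $\Shi^k$ is free with exponents $(1,kh,\dots,kh)$. This conclusion is false for every prime $p<kh$.
\end{cor}

Our starting point is the multiple addition theorem (MAT) of Abe, Barakat, Cuntz, Hoge and Terao \cite[Theorem 3.1]{ABCHT}. There all the hyperplanes $H_{\gamma_1},\dots,H_{\gamma_q}$ of one height are added together. The step is governed by congruences $\varphi_i(\gamma_j)\equiv c_{ij}b_j$ modulo $\gamma_j$, where the $\varphi_i$ are the basis elements of top degree. Evaluation at a general point gives the rank of the constant matrix $(c_{ij})$, which suffices for freeness. To write down a basis one needs the matrix itself. We show that it can be taken to be the matrix of $\ad\Lambda$ between two consecutive heights. For affine roots, one height may carry more than $\ell$ hyperplanes, and then the matrix does not have rank $q$. The term containing $\pi$ in \eqref{formula} compensates for this.

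The Lie-theoretic tools are classical. The cyclic element is from Kostant \cite{K}, and the adjoint representation has been applied to free arrangements by Broer and by Douglass; see \cite{D}. Lemma \ref{gauge} is the usual formal gauge reduction, as in Drinfeld and Sokolov \cite{DS}, and $R_j$ has the form of a recursion operator for their hierarchies. The equations \eqref{affinechain} below describe formal horizontal sections of a connection of the kind studied by Frenkel and Gross \cite{FG}.

The article proceeds as follows. Section 2 collects the known results that we use. Section 3 proves an explicit version of the MAT. Section 4 checks its hypotheses for affine roots and studies the operator $\Theta_k$. The theorems and corollaries above are proved in \S5.

\section{Preliminaries}

For arrangements we follow \cite{OT}. Let $\A$ be a finite set of linear hyperplanes in $V$, and let $Q(\A)$ be the product of their defining forms. A derivation $\theta\in\Der S$ is \textbf{tangent} to $H_\gamma$ if $\theta(\gamma)\in\gamma S$. The derivations tangent to all members of $\A$ form the \textbf{module of logarithmic derivations} $D(\A)$. If it is a free $S$-module, then $\A$ is called \textbf{free}, and the degrees of a homogeneous basis are its \textbf{exponents}. The degree of a derivation means the degree of its coefficients. If $H_z\in\A$, then
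$$
D(\A)=S\theta_E\oplus D_0(\A),\qquad D_0(\A):=D(\A)\cap(S\otimes\h).
$$
We write $\doteq$ for equality up to a nonzero constant factor.

\begin{theorem}[Saito's criterion, {\cite[Theorems 4.19 and 4.23]{OT}}]\label{saito}
For homogeneous $\theta_0,\dots,\theta_\ell\in D(\A)$, the following are equivalent, over any field.
\begin{itemize}
\item[(1)] They form a basis for $D(\A)$.
\item[(2)] The determinant of their coefficient matrix is $\doteq Q(\A)$.
\item[(3)] They are linearly independent over $S$, and their degrees add up to $|\A|$.
\end{itemize}
\end{theorem}

We have $\Ht(\tilde\alpha)=h-1$ and $|\Phi|=\ell h$. The $P_i$ extend to generators of the ring of invariant polynomials on $\g$, and $\deg P_i<h$ for $i<\ell$. These facts and the next theorem can be found in \cite{K}.

\begin{theorem}[Kostant]\label{kostant}
\leavevmode
\begin{itemize}
\item[(1)] The map $\ad e:\g(m)\to\g(m+1)$ is surjective for $m\ge0$ and injective for $m\le0$.
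\item[(2)] The centralizer $\fs$ of $\Lambda$ is a Cartan subalgebra of $\g$.
\end{itemize}
\end{theorem}

Let $\fb:=\bigoplus_{m\ge0}\g(m)$. For an ideal $I$, the space $\fu_I$ is an ideal of the Lie algebra $\fb$. Let $n_m$ be the dimension of the part of height $m$ in $\fb/\fu_I$, so that $n_0=\ell$. By Theorem \ref{kostant}(1), the kernel of $\ad e$ on $\fb/\fu_I$ has dimension $n_m-n_{m+1}$ in height $m$. Its total dimension is therefore $\ell$, as claimed in \S1, and
\begin{equation}\label{sum}
m_1+\dots+m_\ell=\sum_{m\ge1}n_m=|I|.
\end{equation}

Put $\fm:=[\Lambda,\g]=\fs^\perp$. Since $\Lambda\in L_1$, the decomposition $\g=\fm\oplus\fs$ induces decompositions $L_j=\fm_j\oplus\fs_j$, and $F:\fm_j\to\fm_{j-1}$ is bijective. An element of $\h$ that commutes with $\Lambda$ is annihilated by all simple roots. Hence $\fs_0=0$, and $\pi$ vanishes on $\h$.

\section{An explicit multiple addition theorem}

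The results of this section concern an arbitrary $\ell$-dimensional complex vector space $\h$, with $V$, $z$ and $S$ formed from it as in \S1.

Let $\fa=\bigoplus_{j\ge0}\fa_j$ be a finite-dimensional graded Lie algebra with $\fa_0=\h$. We call $j$ the \textbf{height}, and write $\fa_+:=\bigoplus_{j\ge1}\fa_j$. Suppose that $\fa$ has a second Lie algebra grading, by $V^*$, which is compatible with the first. Its degrees are called \textbf{weights}. We require that the space of weight $0$ be exactly $\h$, and that $[v,u]=\gamma(v)u$ whenever $v\in\h$ and $u$ has weight $\gamma$. A weight is \textbf{real} if it is not a multiple of $z$.

Let $M$ be the operator on $S\otimes\fa$ that multiplies each weight space by its weight. It is a derivation of this Lie algebra. Fix $\varepsilon\in\fa_1$. For a commutative $S$-algebra $A$, a \textbf{chain of length $m$} over $A$ is a sequence $Z_j\in A\otimes\fa_j$ $(0\le j\le m)$ with
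$$
MZ_j=[\varepsilon,Z_{j-1}]\qquad(1\le j\le m).
$$
Once $m$ reaches the top height of $\fa$, a chain is the same as an element of $\ker(M-\ad\varepsilon)$. Let $\A_m$ consist of $H_z$ and the hyperplanes $H_\gamma$ for the real weights $\gamma$ of height at most $m$.

\begin{theorem}[Explicit MAT]\label{MAT}
Assume the following two conditions.
\begin{itemize}
\item[(1)] The space of each real weight $\gamma$ is spanned by one vector $u_\gamma$, and no two real weights are proportional.
\item[(2)] For each real weight $\gamma$, there is a point of $H_\gamma$ at which the kernel of $M-\ad\varepsilon$ on $\fa$ has dimension at most $\ell$.
\end{itemize}
Let $\gamma_1,\dots,\gamma_q$ be the real weights of height $m$. Then there are nonzero rational functions $b_i$ on $H_{\gamma_i}$ with the following property. If $Z_0,\dots,Z_{m-1}$ is a chain over $S[z^{-1}]$, and $c_i$ is the coefficient of $u_{\gamma_i}$ in $[\varepsilon,Z_{m-1}]$, then
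\begin{equation}\label{congruence}
Z_0(\gamma_i)=c_i\,b_i\quad\text{on } H_{\gamma_i}\qquad(1\le i\le q).
\end{equation}
In particular, if $Z_0\in S\otimes\h$ is the first term of a chain of length $m$ over $S[z^{-1}]$, then $Z_0\in D(\A_m)$.
\end{theorem}

We need a normal form for $M-\ad\varepsilon$. Adjoin to $A\otimes\fa$ an element $\mathbf d$ with $[\mathbf d,u]=Mu$. A \textbf{gauge transformation} is a product of automorphisms $\exp(\ad y)$ of $A\mathbf d\oplus(A\otimes\fa)$ with $y\in A\otimes\fa_+$. It changes an element of $A\otimes\fa_j$ only by terms of larger height.

\begin{lemma}\label{gauge}
Write $\fa_+=\fa'\oplus\fa''$, where both summands are sums of weight spaces, and suppose that all weights of $\fa'$ are invertible in $A$. Then there are a gauge transformation $g$ and an element $\nu\in A\otimes\fa''$ with $g(\mathbf d-\varepsilon)=\mathbf d-\nu$. Consequently
$$
g\circ(M-\ad\varepsilon)=(M-\ad\nu)\circ g\quad\text{on }A\otimes\fa .
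$$
\end{lemma}

\begin{proof}
Let $\mu\in A\otimes\fa_+$ and $y\in A\otimes\fa_j$ with $j\ge1$. Modulo terms of height larger than $j$,
$$
\exp(\ad y)(\mathbf d-\mu)\equiv\mathbf d-(\mu+My).
$$
Since $M$ is invertible on $A\otimes\fa'$, a suitable $y$ removes the $\fa'$-component of $\mu$ in height $j$, and lower heights are not affected. Start from $\mu=\varepsilon$ and do this for $j=1,2,\dots$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAT}]
Fix $\gamma=\gamma_i$ and let $A$ be the function field of $H_\gamma$. By condition (1), every weight of $\fa_+$ other than $\gamma$ is nonzero in $A$. Lemma \ref{gauge} with $\fa''=\C u_\gamma$ gives $g$ and $\kappa\in A$ such that
$$
g\circ(M-\ad\varepsilon)=(M-\kappa\ad u_\gamma)\circ g .
$$
Over $A$, the kernel of $M$ is spanned by $\h$ and $u_\gamma$, so it has dimension $\ell+1$. If $\kappa$ were zero, all minors of $M-\ad\varepsilon$ of size $\dim\fa-\ell$ would vanish identically on $H_\gamma$. Condition (2) excludes this. Put $b_i:=-1/\kappa$.

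Let $Z:=Z_0+\dots+Z_{m-1}$, restricted to $H_\gamma$. Then $(M-\ad\varepsilon)Z=-[\varepsilon,Z_{m-1}]$, which has height $m$. Applying $g$, we obtain
$$
M(gZ)-\kappa[u_\gamma,Z_0]\equiv-[\varepsilon,Z_{m-1}]
$$
modulo terms of height larger than $m$. Compare the coefficients of $u_\gamma$. The term $M(gZ)$ contributes nothing, because $\gamma=0$ in $A$. Also $[u_\gamma,Z_0]=-Z_0(\gamma)u_\gamma$. Hence $\kappa Z_0(\gamma)=-c_i$, which is \eqref{congruence}.

If the chain extends to length $m$, then $[\varepsilon,Z_{m-1}]=MZ_m$. So each $c_i$ is divisible by $\gamma_i$ in $S[z^{-1}]$, and $Z_0(\gamma_i)$ vanishes on $H_{\gamma_i}$. The same holds at each smaller height, and $Z_0(z)=0$. This proves the last assertion.
\end{proof}

\section{Affine roots of the same height and the hyperplane at infinity}

We return to the notation of \S1 and \S2, and fix $k\ge0$ and an ideal $I$. Consider the Lie algebra
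$$
\fa=\fa(k,I):=\bigl(\fb\oplus t\g[t]\bigr)\big/\bigl(t^k\fu_I\oplus t^{k+1}\g[t]\bigr),
$$
and let $\varepsilon$ be the class of $e+te_0$. Give $t^n\g_\alpha$ the height $\Ht(\alpha)+nh$ and the weight $\alpha+nz$. Give $t^n\h$ the height $nh$ and the weight $nz$. This puts us in the setting of \S3. The real weights of height at most $kh$ are
\begin{equation}\label{weights}
\alpha+nz\quad(0\le n<k),\qquad -\alpha+nz\quad(1\le n\le k),\qquad \alpha\in\Phi^+ .
\end{equation}
The remaining real weights are $\alpha+kz$ for $\alpha\in I$. Hence $\A_{kh}=\Shi^k$, and $\A_m=\Shi^k_{+I}$ for large $m$.

For $0\le j\le kh$, setting $t=1$ identifies $\fa_j$ with $L_j$. A chain of length $kh$ then becomes a solution of
\begin{equation}\label{affinechain}
M_jZ_j=[\Lambda,Z_{j-1}]\qquad(1\le j\le kh).
\end{equation}
The part of $\fa$ of height at least $kh$ is $t^k(\fb/\fu_I)$. If we write $Z_{kh+m}=t^kY_m$, the remaining equations of a chain are
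\begin{equation}\label{finitechain}
KY_m=[e,Y_{m-1}]\quad\text{in }\fb/\fu_I\qquad(m\ge1).
\end{equation}

\begin{lemma}\label{block}
On $S\otimes L_j$ we have $\pi M_j\pi=\dfrac{jz}{h}\,\pi$.
\end{lemma}

\begin{proof}
Let $\rho^\vee\in\h$ satisfy $\alpha_i(\rho^\vee)=1$ for all $i$. At a point $(x,z)$ of $V$,
$$
M_j=\ad\Bigl(x-\frac zh\rho^\vee\Bigr)+\frac{jz}{h}.
$$
For $y\in\g$ and $s,s'\in\fs$ we have $\langle[y,s],s'\rangle=\langle y,[s,s']\rangle=0$, since $\fs$ is abelian. So $[y,s]$ lies in $\fs^\perp=\ker\pi$.
\end{proof}

The next proposition solves \eqref{affinechain} from the top down, dividing by nothing but $z$.

\begin{prop}\label{down}
Let $A$ be a commutative $S[z^{-1}]$-algebra and let $v\in A\otimes\h$. Then \eqref{affinechain} has exactly one solution over $A$ with $Z_{kh}=v$, and it satisfies $Z_0=\Theta_k(v)$.
\end{prop}

\begin{proof}
Put $X_j:=(1-\pi)Z_j$. The $j$-th equation is equivalent to the pair
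$$
\pi M_jZ_j=0,\qquad X_{j-1}=FM_jZ_j .
$$
By Lemma \ref{block}, this pair is equivalent to
$$
\pi Z_j=-\frac h{jz}\,\pi M_jX_j,\qquad X_{j-1}=R_jX_j .
$$
Since $\pi$ vanishes on $\h$, we have $X_{kh}=Z_{kh}$ and $X_0=Z_0$. The assertion follows.
\end{proof}

\begin{prop}\label{conditions}
The pair $(\fa(k,I),\varepsilon)$ satisfies both conditions of Theorem \ref{MAT}.
\end{prop}

\begin{proof}
Condition (1) is clear from the list of real weights. For condition (2), take any point of $V$ with $z\ne0$; every $H_\gamma$ with $\gamma$ real contains one. By Proposition \ref{down}, an element of $\ker(M-\ad\varepsilon)$ at this point is determined by its components $Y_m$ $(m\ge0)$, which satisfy \eqref{finitechain}. Consider the linear map
$$
(Y_m)_{m\ge0}\longmapsto\bigl(KY_m-[e,Y_{m-1}]\bigr)_{m\ge1}
$$
from $\fb/\fu_I$ to its part of positive height. It is surjective: by Theorem \ref{kostant}(1), a preimage can be chosen one height at a time, starting from the top. So its kernel has dimension $\ell$.
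\end{proof}

\begin{prop}\label{det}
We have $\det\Theta_k\doteq Q(\Shi^k)/z$.
\end{prop}

\begin{proof}
Write $M_j$ in block form with respect to $L_j=\fm_j\oplus\fs_j$. By Lemma \ref{block}, its diagonal block on $\fs_j$ is the scalar $jz/h$. The restriction of $M_j-\frac h{jz}M_j\pi M_j$ to $\fm_j$ is the Schur complement of this block. Therefore $R_j:\fm_j\to\fm_{j-1}$ has determinant
\begin{equation}\label{schur}
\det\bigl(F:\fm_j\to\fm_{j-1}\bigr)\cdot\det M_j\cdot(jz/h)^{-\dim\fs_j}.
\end{equation}
Multiply over $1\le j\le kh$. The factors $\det M_j$ contribute each form in \eqref{weights} once. They also contribute $z^{k\ell}$, from the $k$ indices divisible by $h$. This power cancels, because $\sum_j\dim\fs_j=k\dim\fs=k\ell$.
\end{proof}

The factors $R_j$ may have poles along $H_z$. We now show that the product has none.

\begin{prop}\label{poly}
The entries of $\Theta_k$ are homogeneous polynomials of degree $kh$.
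\end{prop}

\begin{proof}
Let $A$ be the localization of $S$ at the prime ideal $(z)$. All real weights are invertible in $A$. Apply Lemma \ref{gauge} with $\fa''=\bigoplus_{n=1}^kt^n\h$, and let $g$ and $\nu$ be the result. Every $v\in\h$ is annihilated by $M$ and commutes with $\nu$. Hence $g^{-1}(v)$ is a chain over $A$ with first term $v$. Write its component of height $kh$ as $t^k\Omega(v)$. Then $\Omega$ is an $\ell\times\ell$ matrix over $A$, and Proposition \ref{down}, applied over the fraction field of $S$, gives $\Theta_k\Omega=1$.

By Proposition \ref{det}, $\det\Omega$ is a unit of $A$. So the entries of $\Theta_k=\Omega^{-1}$ lie in $A\cap S[z^{-1}]=S$. They have degree $kh$ because each $R_j$ is homogeneous of degree one.
\end{proof}

Over the fraction field of $S$ we can also solve \eqref{affinechain} upwards, by means of $N_j:=M_j^{-1}\circ\ad\Lambda:L_{j-1}\to L_j$.

\begin{lemma}\label{inverse}
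For $0\le j\le kh$ we have $\Theta_kN_{kh}\cdots N_{j+1}=R_1\cdots R_j$.
\end{lemma}

\begin{proof}
Since $\pi\circ\ad\Lambda=0$, we have $R_iN_i=F\circ\ad\Lambda=1-\pi$. Lemma \ref{block} gives $R_i\pi=0$. So $R_{i-1}R_iN_i=R_{i-1}$ for $i\ge2$, and $R_1N_1$ is the identity of $\h$.
\end{proof}

\begin{rem}
In particular $\Theta_k^{-1}=N_{kh}\cdots N_1$. The entries of this matrix are sums over paths that climb through the affine roots, one height at a time, from $0$ to $kz$. Each path contributes a product of structure constants divided by the product of the roots it visits.
\end{rem}

\section{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{poly}. By Proposition \ref{down}, $\Theta_k(v_i)$ is the first term of a chain of length $kh$ over $S[z^{-1}]$. Proposition \ref{conditions} lets us apply Theorem \ref{MAT}, so $\Theta_k(v_i)\in D(\Shi^k)$. The coefficient matrix of $\theta_E,\Theta_k(v_1),\dots,\Theta_k(v_\ell)$ has determinant $\doteq z\det\Theta_k\doteq Q(\Shi^k)$ by Proposition \ref{det}. Theorem \ref{saito} finishes the proof.
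\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
We first check linear independence over the fraction field of $S$. Put $N:=K^{-1}\circ\ad e$ on $\fb$. Then $N^{m_j}\xi_j=u_j$, and $N^m\xi_j$ takes values in $\fu_I$ for $m>m_j$. As $w_i$ is orthogonal to $\fu_I$, we get
$$
\langle w_i,N^{m_i}\xi_j\rangle=\delta_{ij}\qquad\text{whenever } m_i\ge m_j .
$$
So the matrix of these pairings is unitriangular when the $m_i$ are ordered by size. Hence the $\xi_j$ are independent, and so are the functionals $v\mapsto\langle w_i,N^{m_i}v\rangle$ on $\h$. The same argument applies to the operator $N'$ obtained from $N$ by replacing $k$ with $-k$. Invariance of the Killing form gives $\langle\eta_i,v\rangle=\langle w_i,(N')^{m_i}v\rangle$. Thus the $\eta_i$ are independent too.

By Proposition \ref{det}, both families remain independent after applying $\Theta_k$. Their degrees become $kh+m_i$ and $kh-m_i$. By \eqref{sum}, these add up to $\ell kh\pm|I|=|\Shi^k_{\pm I}|-1$. In view of Theorem \ref{saito}, it remains to show that the derivations lie in $D(\Shi^k_{\pm I})$.

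(1) The derivation $\Theta_k(\xi_i)$ is polynomial. Put $Y_m:=(GK)^{m_i-m}u_i$ for $0\le m\le m_i$, and $Y_m:=0$ for $m>m_i$. These satisfy \eqref{finitechain}, because $G$ is a right inverse of $\ad e$ and $[e,u_i]\in\fu_I$. Join them to the solution of \eqref{affinechain} with $Z_{kh}=Y_0=\xi_i$. We obtain a chain of arbitrary length over $S[z^{-1}]$ with first term $\Theta_k(\xi_i)$. Theorem \ref{MAT} shows that $\Theta_k(\xi_i)\in D(\Shi^k_{+I})$.

(2) If $m_i=0$, then $\eta_i\in\h$ and Theorem \ref{main} applies. Let $m_i\ge1$ and put $j:=kh-m_i\ge1$. Since $I$ is an ideal, $\fb_{-I}$ is stable under $\ad e$. So the poles of $\eta_i$, and hence those of $\Theta_k(\eta_i)$, lie along the deleted hyperplanes $H_{\alpha-kz}$ $(\alpha\in I)$. On the other hand, for $1\le r<h$ we have $\ad\Lambda=\ad e$ and $M_{kh-r}=K$ on $\g(-r)$, while $M_{kh}=kz$. Therefore
$$
\eta_i=kz\,N_{kh}\cdots N_{j+1}M_j^{-1}w_i ,
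$$
and Lemma \ref{inverse} yields
$$
\Theta_k(\eta_i)=kz\,R_1\cdots R_{j-1}F\Bigl(1-\frac h{jz}M_j\pi\Bigr)w_i .
$$
The right-hand side has no poles outside $H_z$. Thus $\Theta_k(\eta_i)$ has no poles at all. After multiplication by a product of defining forms of deleted hyperplanes, it lies in $D(\Shi^k)$ by Theorem \ref{main}. So it is tangent to every hyperplane that was not deleted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{catalan}]
The first assertion is Theorem \ref{ideal}(1) for $I=\Phi^+$. For the second, let $\theta\in D_0(\Cat^k)$, let $s$ be the reflection in a root $\alpha$, and put $\psi:=\theta-s\theta\in D_0(\Cat^k)$. If $y$ is an $s$-invariant linear form, then $\psi(y)$ is anti-invariant, hence divisible by $\alpha$. The polynomial $\psi(\alpha)$ is $s$-invariant and divisible by $\alpha$, hence by $\alpha^2$. It follows that $\psi/\alpha\in D_0(\Cat^k)$. So $W$ acts trivially on $D_0(\Cat^k)/S_+D_0(\Cat^k)$, where $S_+$ is the homogeneous maximal ideal. By Nakayama's lemma, averaging turns a homogeneous basis into a basis.
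\end{proof}

\begin{proof}[Proof of Corollary \ref{srb}]
For $I=\{\alpha_j\mid j\ne i\}$, we may take $\varpi_i^\vee$ as one of $u_1,\dots,u_\ell$, of height $0$. Apply Theorem \ref{ideal}(1). For $I=\{\alpha_i\}$, one of $\eta_1,\dots,\eta_\ell$ is $\doteq\alpha_i^\vee/(\alpha_i-kz)$. Apply Theorem \ref{ideal}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{primitive}]
Take $I=\Phi^+$ in the proof of Proposition \ref{poly}, and reduce $g$, $\nu$ and $\Omega$ modulo $z$. Let $\K$ be the function field of $\h$, let $x\in\K\otimes\h$ be the generic point, and put $B:=\K[t]/(t^{k+1})$. Then $\K\otimes\fa\subseteq B\otimes\g$ and $M=\ad x$. So we may substitute $x$ for $\mathbf d$, and
$$
g(x-\varepsilon)=\lambda,\qquad \lambda:=x-\nu\in B\otimes\h .
$$
As a product of exponentials of nilpotent inner derivations, $g$ acts on $B\otimes\g$ and preserves the Killing form and the $P_i$.

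Write $\tilde\alpha=\sum_{j=1}^\ell r_j\alpha_j$. By invariance under the maximal torus, $P_i(x+\sum_{j=0}^\ell a_je_j)$ involves the $a_j$ only through the monomial $a_0\prod_{j\ge1}a_j^{r_j}$, whose degree is $h$. Hence
$$
P_i(\lambda)=P_i(x-\varepsilon)=P_i(x)+c\,\delta_{i\ell}\,t
$$
for a constant $c$, and $c\ne0$ because $\Lambda$ is not nilpotent. The point $\exp(ct\mathcal D)x$ satisfies the same equations, and both points reduce to $x$ modulo $t$. Since the Jacobian of the $P_i$ is invertible over $\K$, we conclude that $\lambda=\exp(ct\mathcal D)x$.

For $u\in\h$, differentiating $P_i(x-\varepsilon)=P_i(\lambda)$ in the direction $u$ gives
$$
\langle u,g^{-1}\grad P_i(\lambda)\rangle
=\langle u,\grad P_i(x-\varepsilon)\rangle
=\langle\partial_u\lambda,\grad P_i(\lambda)\rangle .
$$
The vectors $\grad P_i(\lambda)$ form a $B$-basis of $B\otimes\h$. Therefore $\langle u,g^{-1}v\rangle=\langle\partial_u\lambda,v\rangle$ for all $v\in\h$. The coefficient of $t^k$ in this identity is
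$$
\langle u,\Omega(v)\rangle=\frac{c^k}{k!}\,\langle\partial_u\mathcal D^kx,v\rangle .
$$
As $\Omega=\Theta_k^{-1}$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{charp}]
In characteristic $p$, the derivation $\alpha_i\mapsto\alpha_i^p-\alpha_iz^{p-1}$, $z\mapsto0$ sends each root $\alpha$ to $\prod_{n\in\mathbb F_p}(\alpha-nz)$. It is thus a nonzero element of $D_0(\Shi^k)$ of degree $p$. If $p<kh$, this rules out freeness with exponents $(1,kh,\dots,kh)$.

Now let $p>kh$. Then $p>h$, so $p$ is a good prime and does not divide the determinant of the Cartan matrix. Take the $e_i$ from a Chevalley basis. We claim that $\Lambda$ remains semisimple over $\overline{\mathbb F}_p$. The space $L_1$, which is spanned by $e_0,\dots,e_\ell$, is an eigenspace of an automorphism of order $h$. So it contains the nilpotent part $\sum a_ie_i$ of $\Lambda$. This part commutes with $\Lambda$, which means that $\sum_{i<j}(a_j-a_i)[e_i,e_j]=0$. The nonzero brackets here are independent and correspond to the edges of the extended Dynkin diagram. Hence all $a_i$ are equal, and $\Lambda$ is semisimple or nilpotent. If it were nilpotent, an associated cocharacter \cite[\S5.3]{J} would provide $y$ with $[y,\Lambda]=\Lambda$. Replacing $y$ by its component in $L_0$, we would get $\alpha_i(y)=1$ for all $i$ and $\tilde\alpha(y)=-1$. This forces $p\mid h$, so the claim holds.

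It follows that, modulo $p$, the operator $\ad\Lambda$ permutes the $h$ graded pieces of its image cyclically and bijectively. The piece in $L_0$ is all of $L_0$, so the image has dimension $\ell h$. Hence the characteristic polynomial of $\ad\Lambda$ is $T^\ell f(T)$, with $f\in\Z[T]$ and $p\nmid f(0)$. Thus $\pi=f(\ad\Lambda)/f(0)$ and $F$ are polynomials in $\ad\Lambda$ over $\Z_{(p)}$. The numbers $j/h$ $(1\le j\le kh)$ are units of $\Z_{(p)}$. So $\Theta_k$ has coefficients in $\Z_{(p)}$, and by \eqref{schur} the constant in Proposition \ref{det} is a unit of $\Z_{(p)}$.

The defining forms of $\Shi^k$ are primitive, so tangency survives reduction modulo $p$ by Gauss's lemma. They also stay pairwise non-proportional. For translates of one hyperplane this holds because $2k<p$. For two different positive roots it holds because they generate a subgroup of index at most $3$ in its saturation, and $p>3$ when $\ell\ge2$. Theorem \ref{saito} now applies to the reductions of $\theta_E$ and the $\Theta_k(\varpi_i^\vee)$.
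\end{proof}

\begin{rem}
For $\mathfrak{sl}_2$ with $\Lambda=E_{12}+E_{21}$, formula \eqref{formula} gives
$$
\Theta_k=\prod_{n=1}^k\frac{n}{2(2n-1)}\,\bigl(\alpha_1+(n-1)z\bigr)(nz-\alpha_1).
$$
For $\mathfrak{sl}_3$ with $\Lambda=E_{12}+E_{23}+E_{31}$, the derivation $\theta=\Theta_1(E_{11}-E_{33})$ is given by
$$
\theta(\alpha_1)=\tfrac12\,\alpha_1(\alpha_1-z)(\alpha_1+\alpha_2),\qquad
\theta(\alpha_2)=-\tfrac12\,\alpha_2(\alpha_2-z)(\alpha_1+\alpha_2).
$$
For a reducible root system, Theorem \ref{saito} shows that $\theta_E$ together with the derivations constructed above for the irreducible components is again a basis.
\end{rem}

\end{document}
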